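\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\d{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Stabilizable sets: a short proof]
{A short proof of the characterizations of stabilizable sets for some parabolic equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $(\partial_t+H)y=0$ in $L^2(\R^n)$, with $H$ a shifted fractional Laplacian or a shifted Hermite operator. Huang, Wang and Wang proved that its stabilizable sets are the thick sets in the first case and the sets of positive measure in the second. This paper gives a short, self-contained proof of both results. It needs no Logvinenko--Sereda theorem, Remez inequality, weak observability inequality or Riccati theory. For the fractional Laplacian the feedback is a multiple of one fixed Gaussian convolution, and any prescribed decay rate is reached. Up to a similarity, the closed-loop operator is a small perturbation of a self-adjoint operator, whose positivity follows from weak compactness in a Hilbert space.
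\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\R^n)$, whose scalars may be real or complex. The operator norm is also written $\|\cdot\|$, and $D(H)$ is the domain of an operator $H$. For a measurable set $E\subset\R^n$, let $|E|$ be its measure and $\chi_E$ the multiplication by its characteristic function. Let $Q_L(x)$ be the closed cube with center $x$ and side $L$. The operators $(-\Delta)^{s/2}$ and $e^{t\Delta}$ are the Fourier multipliers with symbols $|\xi|^s$ and $e^{-t|\xi|^2}$.

\subsection{Equation}
We are concerned with
\begin{equation}\label{eq}
(\partial_t+H)y(t,x)=0,\quad (t,x)\in(0,\infty)\times\R^n,\qquad y(0,\cdot)\in L^2(\R^n),
\end{equation}
for two choices of the self-adjoint operator $H$:
\begin{align}
H&=(-\Delta)^{\frac s2}-c, && s>0,\ c\ge0;\label{frac}\\
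H&=-\Delta+|x|^2-c, && c\ge n.\label{herm}
\end{align}
For smaller $c$, the solutions decay exponentially without any control. We will use the following textbook facts.
\begin{itemize}
\item[($\mathbf a_1$)] If $A$ is self-adjoint, $A\ge\beta$ for some $\beta\in\R$, and $R$ is bounded, then $-(A+R)$ generates a $C_0$ semigroup with $\|e^{-t(A+R)}\|\le e^{(\|R\|-\beta)t}$ (see \cite[Theorem III.1.3]{EN}).
\item[($\mathbf a_2$)] If $\|e^{-tA}\|\le Me^{-\omega t}$ for all $t\ge0$, with $\omega>0$, then for each $\lambda\le0$ the operator $A-\lambda$ has a bounded inverse, of norm at most $M/\omega$ (see \cite[Theorem II.1.10]{EN}).
\item[($\mathbf a_3$)] The Hermite functions $\Phi_\alpha$, $\alpha\in\{0,1,2,\dots\}^n$, form an orthonormal basis of $L^2(\R^n)$. Each is a polynomial times $e^{-|x|^2/2}$, and $(-\Delta+|x|^2)\Phi_\alpha=(2|\alpha|+n)\Phi_\alpha$ (see \cite[Chapter 1]{Th}).
\end{itemize}

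\subsection{Concepts}
Let $E\subset\R^n$ be measurable. As in \cite{HWW}:
\begin{itemize}
\item[($\mathbf b_1$)] $E$ is a \emph{stabilizable set} for \eqref{eq} if some bounded operator $K$ on $L^2(\R^n)$ and some $M,\omega>0$ satisfy
\begin{equation}\label{stab}
\big\|e^{-t(H-\chi_EK)}\big\|\le Me^{-\omega t}\quad\text{for all } t\ge0.
\end{equation}
\item[($\mathbf b_2$)] $E$ is a \emph{thick set} if some $\gamma,L>0$ satisfy
\begin{equation}\label{thick}
|E\cap Q_L(x)|\ge\gamma L^n\quad\text{for all } x\in\R^n.
\end{equation}
\end{itemize}

\subsection{Aim and motivation}
The two main results of Huang, Wang and Wang \cite[Theorems 1.1 and 1.2]{HWW} describe the stabilizable sets for \eqref{frac} and \eqref{herm}. Their proof starts from the equivalence between stabilizability and a weak observability inequality \cite{TWX}. That inequality is derived, by a telescoping argument, from spectral inequalities, which in turn rest on the Logvinenko--Sereda theorem \cite{LS,Kov} and on estimates for Hermite functions and polynomials \cite{BJP}.

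Parts of this chain have since been shortened. By \cite{LWXY,EGST}, a spectral inequality at a single frequency is enough. Alphonse and Martin \cite{AM} stabilize \eqref{frac} directly with a frequency cut-off, using a Lyapunov function modeled on that of Xiang \cite{X}. Theirs is the simplest earlier proof known to us, and the closest to ours. It still takes sufficiency from the Logvinenko--Sereda theorem and necessity from \cite{TWX}. This leaves the following question:

\vskip 5pt
\noindent\emph{Is there a short proof which needs neither of these two theorems?}
\vskip 5pt

\noindent The aim of this paper is to give one.

\subsection{Main results}
In the next two theorems, the equivalence $(i)\Leftrightarrow(ii)$ is the result of \cite{HWW}. Statement $(iii)$ records the feedback which our proof produces.

\begin{theorem}\label{thm-frac}
Fix $s>0$ and $c\ge0$, and let $H$ be given by \eqref{frac}. For a measurable set $E\subset\R^n$, the following are equivalent:
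\begin{itemize}
\item[(i)] $E$ is thick.
\item[(ii)] $E$ is a stabilizable set for \eqref{eq}.
\item[(iii)] For each $\omega>0$, there are $\mu,M>0$ so that \eqref{stab} holds with $K=-\mu e^{\Delta}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-herm}
Fix $c\ge n$, and let $H$ be given by \eqref{herm}. For a measurable set $E\subset\R^n$, the following are equivalent:
\begin{itemize}
\item[(i)] $|E|>0$.
\item[(ii)] $E$ is a stabilizable set for \eqref{eq}.
\item[(iii)] For each $\omega>0$, there are $\mu,M>0$ so that \eqref{stab} holds with $K=-\mu P$, where $P$ is the spectral projection of $H$ for $(-\infty,2\omega)$.
\end{itemize}
\end{theorem}

We add some notes on the proofs and on their sources.
\begin{itemize}
\item[($\mathbf c_1$)] The main point is Lemma \ref{lem-suff}: for a smoothing operator $S$ commuting with $H$, the feedback $-\mu S^2$ stabilizes as soon as the self-adjoint operator $H+\mu S\chi_ES$ has a positive lower bound. The similarity used there is a form of the frequency-weighted Lyapunov functions of \cite{X,AM}. Since $S$ need not be a projection, we can take $S=e^{\Delta/2}$. Then, instead of a spectral inequality, we only need an estimate with an error term (Lemma \ref{lem-gauss}), and this has a soft proof. We have not met the feedback $-\mu e^{\Delta}$ in earlier work on this problem.

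\item[($\mathbf c_2$)] The statement of Lemma \ref{lem-gauss} is known: it follows from the interpolation inequality in \cite{WWZZ}, or from the uniqueness theorem of Jaye and Mitkovski \cite{JM}. We use neither. Compactness arguments for such estimates appear in \cite[Chapter 10]{MS} and \cite[Section 2]{JM}, after bounds on all derivatives and a sorting of cubes into good and bad ones. Here one Gaussian weight replaces both steps. Integrating a pointwise bound over translations is also a known device, for instance in sampling theory \cite{OU}.

\item[($\mathbf c_3$)] Necessity comes from the easy half of the classical Hautus test \cite{Ha} (see \cite{KWY} for infinite dimensions), which we prove in Lemma \ref{lem-nec}. It allows compactly supported test functions, so no kernel or tail estimate is needed.

\item[($\mathbf c_4$)] Our argument gives no bound on $\mu$. The theorems of \cite{HWW} assert none, while \cite{AM} obtains one for its own feedback from the quantitative Logvinenko--Sereda theorem. We do not discuss the supplementary sufficient conditions for general potentials in \cite[Section 1.6]{HWW}.
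\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec-abs} contains one sufficient and one necessary condition for stabilization. Section \ref{sec-gauss} proves the estimate for the Gaussian convolution. Section \ref{sec-main} deduces Theorems \ref{thm-frac} and \ref{thm-herm}.

\section{Two abstract criteria for stabilization}\label{sec-abs}

In this section, $H$ is any self-adjoint operator on $L^2(\R^n)$ which is bounded from below, and $E\subset\R^n$ is measurable.

\begin{lemma}\label{lem-suff}
Let $S$ be a self-adjoint operator with $0\le S\le1$ which commutes with the spectral projections of $H$. Suppose that $\mu,\omega>0$ satisfy
\begin{equation}\label{coer}
(H\varphi,\varphi)+\mu\|\chi_ES\varphi\|^2\ge2\omega\|\varphi\|^2\quad\text{for all }\varphi\in D(H).
\end{equation}
Then \eqref{stab} holds with $K=-\mu S^2$ and $M=1+2\mu/\omega$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=\omega/(2\mu)$ and $T:=S+\varepsilon$. The operators $T$ and $T^{-1}$ preserve $D(H)$ and commute with $H$. Moreover,
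\[
\|T\|\,\|T^{-1}\|\le1+\varepsilon^{-1}=M,\qquad \|ST^{-1}\|\le1.
\]
Expanding both sides shows that
\[
T\chi_ES^2=S\chi_EST+\varepsilon(\chi_ES-S\chi_E)S.
\]
Therefore $T(H+\mu\chi_ES^2)T^{-1}=A+R$, where
\[
A:=H+\mu S\chi_ES,\qquad R:=\mu\varepsilon(\chi_ES-S\chi_E)ST^{-1}.
\]
The operator $A$ is self-adjoint, and $A\ge2\omega$ by \eqref{coer}, while $\|R\|\le2\mu\varepsilon=\omega$. By ($\mathbf a_1$),
\[
\big\|e^{-t(H+\mu\chi_ES^2)}\big\|=\big\|T^{-1}e^{-t(A+R)}T\big\|\le Me^{-\omega t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-nec}
If $E$ is a stabilizable set for \eqref{eq}, then there is $C>0$ so that
\begin{equation}\label{hautus}
\|\varphi\|\le C\big(\|(H-\lambda)\varphi\|+\|\chi_E\varphi\|\big)\quad\text{for all }\lambda\le0,\ \varphi\in D(H).
\end{equation}
\end{lemma}

\begin{proof}
Let $K,M,\omega$ be as in \eqref{stab}. By ($\mathbf a_2$), there is $u\in D(H)$ with $(H-\lambda-\chi_EK)u=\varphi$ and $\|u\|\le M\omega^{-1}\|\varphi\|$. Thus
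\[
\|\varphi\|^2=(u,(H-\lambda)\varphi)-(Ku,\chi_E\varphi)
\le\frac M\omega\|\varphi\|\big(\|(H-\lambda)\varphi\|+\|K\|\,\|\chi_E\varphi\|\big),
\]
which gives \eqref{hautus}.
\end{proof}

\section{An inequality for the Gaussian convolution}\label{sec-gauss}

The only uniqueness property that we need is the following standard one.

\begin{lemma}\label{lem-zero}
If $f$ is entire on $\C^n$ and $f(x_0)\ne0$ for some $x_0\in\R^n$, then $f\ne0$ almost everywhere in $\R^n$.
\end{lemma}

\begin{proof}
For each unit vector $\theta\in\R^n$, the entire function $r\mapsto f(x_0+r\theta)$ is nonzero at $r=0$, so it has at most countably many zeros. Now compute the measure of $\{f=0\}\cap\R^n$ in polar coordinates centered at $x_0$.
\end{proof}

\begin{lemma}\label{lem-gauss}
Let $E$ be thick and let $S:=e^{\Delta/2}$. For each $a>0$, there is $\mu>0$ so that
\begin{equation}\label{gauss}
a\|S\varphi\|^2\le\mu\|\chi_ES\varphi\|^2+\|\varphi\|^2\quad\text{for all }\varphi\in L^2(\R^n).
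\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma,L$ be as in \eqref{thick}, and write $Q:=Q_L(0)$. The operator $S$ is the convolution with $G(y):=(2\pi)^{-n/2}e^{-|y|^2/2}$, that is,
\begin{equation}\label{kernel}
S\varphi(x)=e^{-x\cdot x/2}\int_{\R^n}e^{x\cdot y}\varphi(y)G(y)\,\d y.
\end{equation}
We use this formula to define $S\varphi$ for all $\varphi$ in the larger Hilbert space $X:=L^2(\R^n,G\,\d y)$. Since $y\mapsto e^{r|y|}$ belongs to $X$ for every $r>0$, \eqref{kernel} shows that $\varphi\mapsto S\varphi(x)$ is a bounded linear functional on $X$ for each $x$, and that $S\varphi$ extends to an entire function on $\C^n$ for each $\varphi\in X$.

\vskip 5pt
\noindent\emph{Step 1. We find $C>0$ so that
\begin{equation}\label{local}
a|S\varphi(0)|^2\le C\int_F|S\varphi|^2\,\d x+\|\varphi\|_X^2
\end{equation}
for all $\varphi\in X$ and all measurable $F\subset Q$ with $|F|\ge\gamma L^n$.}

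Suppose that there is no such $C$. Then for each integer $j\ge1$, some pair $\varphi_j,F_j$ violates \eqref{local} with $C=j^2$. After multiplying $\varphi_j$ by a constant, we have
\[
S\varphi_j(0)=1,\qquad j^2\int_{F_j}|S\varphi_j|^2\,\d x+\|\varphi_j\|_X^2<a.
\]
Along a subsequence, $\varphi_j$ converges weakly in $X$ to some $\varphi$, and hence $S\varphi_j\to S\varphi$ at every point. In particular $S\varphi(0)=1$, so $S\varphi\ne0$ almost everywhere by Lemma \ref{lem-zero}. It follows that $j|S\varphi_j|^2\to\infty$ almost everywhere. Integrating the inequality $1\le\frac1{1+r}+r$, with $r=j|S\varphi_j|^2$, over $F_j$ gives
\[
\gamma L^n\le|F_j|\le\int_Q\frac{\d x}{1+j|S\varphi_j|^2}+\frac aj.
\]
By dominated convergence, the right side tends to $0$ along the subsequence. This is a contradiction.

\vskip 5pt
\noindent\emph{Step 2. We integrate \eqref{local} over translations.}

Let $\varphi\in L^2(\R^n)$ and $x\in\R^n$. By \eqref{thick}, we may apply \eqref{local} to the function $\varphi(x+\cdot)$ and the set $F=(E-x)\cap Q$. This yields
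\[
a|S\varphi(x)|^2\le C\int_Q|(\chi_ES\varphi)(x+y)|^2\,\d y+\int_{\R^n}|\varphi(x+y)|^2G(y)\,\d y.
\]
Since $\int_{\R^n}G\,\d y=1$, integration in $x$ gives \eqref{gauss} with $\mu=CL^n$.
\end{proof}

\section{Proof of main results}\label{sec-main}

In both theorems, $(iii)\Rightarrow(ii)$ holds by definition.

\subsection{Proof of Theorem \ref{thm-frac}}\mbox{}

\vskip 5pt
\noindent\emph{Step 1. We prove $(i)\Rightarrow(iii)$.}

Fix $\omega>0$, and let $S:=e^{\Delta/2}$. Choose $a>0$ so large that
\[
|\xi|^s-c+ae^{-|\xi|^2}\ge2\omega+1\quad\text{for all }\xi\in\R^n.
\]
This is possible because $|\xi|^s-c\ge2\omega+1$ outside a bounded set. Let $\mu$ be given by Lemma \ref{lem-gauss}. By \eqref{gauss} and the Plancherel theorem, each $\varphi\in D(H)$ satisfies
\[
(H\varphi,\varphi)+\mu\|\chi_ES\varphi\|^2\ge(H\varphi,\varphi)+a\|S\varphi\|^2-\|\varphi\|^2\ge2\omega\|\varphi\|^2.
\]
As $H$ and $S$ are Fourier multipliers and $0\le S\le1$, Lemma \ref{lem-suff} applies. Since $S^2=e^{\Delta}$, it gives $(iii)$.

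\vskip 5pt
\noindent\emph{Step 2. We prove $(ii)\Rightarrow(i)$.}

Fix a real $\psi\in C_0^\infty(\R^n)$, supported in $Q_1(0)$, with $\|\psi\|=1$. Given $x\in\R^n$ and $L>0$, the function $\varphi:=L^{-n/2}\psi((\cdot-x)/L)$ has norm $1$ and is supported in $Q_L(x)$. Applying \eqref{hautus} to it, with $\lambda=-c$, we get
\[
1\le CL^{-s}\big\|(-\Delta)^{\frac s2}\psi\big\|+C\|\psi\|_{L^\infty}\Big(\frac{|E\cap Q_L(x)|}{L^n}\Big)^{1/2}.
\]
Choose $L$, independently of $x$, so that the first term on the right is at most $1/2$. Then \eqref{thick} holds with $\gamma=(2C\|\psi\|_{L^\infty})^{-2}$.\qed

\subsection{Proof of Theorem \ref{thm-herm}}\mbox{}

\vskip 5pt
\noindent\emph{Step 1. We prove $(i)\Rightarrow(iii)$.}

Fix $\omega>0$. By ($\mathbf a_3$), the range of $P$ has finite dimension and consists of entire functions. Since $|E|>0$, Lemma \ref{lem-zero} shows that $f\mapsto\|\chi_Ef\|$ is a norm on this range. All norms on it are equivalent, so there is $\mu>0$ with
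\[
\mu\|\chi_EP\varphi\|^2\ge(2\omega+c-n)\|P\varphi\|^2\quad\text{for all }\varphi\in L^2(\R^n).
\]
Also by ($\mathbf a_3$),
\[
(H\varphi,\varphi)\ge(n-c)\|P\varphi\|^2+2\omega\|(1-P)\varphi\|^2\quad\text{for all }\varphi\in D(H).
\]
The sum of these two inequalities is \eqref{coer} with $S=P$. Since $P^2=P$, Lemma \ref{lem-suff} gives $(iii)$.

\vskip 5pt
\noindent\emph{Step 2. We prove $(ii)\Rightarrow(i)$.}

Take $\lambda=n-c\le0$ and $\varphi=\Phi_0$ in \eqref{hautus}. Since $(H-\lambda)\Phi_0=0$, we get $1\le C\|\chi_E\Phi_0\|$. Hence $|E|>0$.\qed

\end{document}
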